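# Bilocal geodesic operators in rotating black hole spacetimes and the decoupling of geodesic deviation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact bilocal geodesic operators along all null geodesics of conformally separable metrics in any dimension, by quadratures that stay regular at turning points. In the Kerr–NUT–(A)dS spacetime we then find an explicit first-order operator that maps Jacobi fields to Jacobi fields and squares to a constant. When this constant is nonzero, the operator splits geodesic deviation on the screen into two independent systems, as the reflection in the orbital plane does for a static black hole. The angular diameter distance, the parallax distance and the distance slip therefore depend on only two combinations of elliptic integrals. The same count holds for accelerating Einstein metrics of the Plebański–Demiański family. The count is optimal, and the decoupling does not follow from integrability alone. Along almost every ray of a rotating charged black hole three combinations are needed, and no decoupling with rational coefficients exists.

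## I. Introduction

The apparent size, shape and parallax of a small source are fixed by the geodesic deviation equation (GDE) along the line of sight. The bilocal geodesic operators (BGOs) [1] collect its solutions in one symplectic matrix. Serbenta and Korzyński [2] computed this matrix for static spherically symmetric spacetimes and applied it to distance measures in the Schwarzschild geometry. Their solution is given by radial quadratures, and its screen block is diagonal. Both features come from the existence of orbital planes, which a rotating black hole does not have.

Much is known about the rotating case. Killing tensors generate Jacobi fields [3], and a complete integral of the Hamilton–Jacobi equation solves the GDE in principle [4]. The closest work to ours is that of Cariglia, Houri, Krtouš and Kubizňák [5]. They proved that the GDE of an integrable geodesic flow is integrable, and reduced it in Kerr to a first-order system wherever the radial and polar momenta are nonzero. Plane wave limits of separable metrics were constructed in implicit form in [6], and those of the Kerr photon shell were studied in [7]. The parallel frame [8, 9] and the optical tidal matrix [10–12] are known explicitly. The geodesics are known in terms of elliptic functions [13], and caustics have been mapped from such solutions [14, 15]. Recent applications of BGOs to Kerr nevertheless compute them numerically [16].

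In this paper we show that both features of the spherical solution survive rotation.

1. We give the full BGO for every conformally separable metric, in any dimension, including rays with turning points and spherical photon orbits (Theorem II.1).
2. We give its screen block in a parallel frame for a four-dimensional class containing the metrics of [2] and the Plebański–Demiański family (Theorem III.1). For the Einstein members of that family, one combination of the integrals is algebraic (Theorem III.2).
3. In Kerr–NUT–(A)dS we construct a symmetry operator that decouples the screen GDE (Theorem IV.1).
4. We prove that no further integral can be removed, and that electric charge destroys the decoupling (Theorem IV.2).

The first result and Theorem III.1 sharpen classical methods. We have not found the algebraic identity, the symmetry operator or the optimality statement in the literature.

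*Applications.* The formulae give magnification and parallax between arbitrary points of a ray, with no weak-field or distant-observer approximation. They also solve the transverse geodesic equations of the corresponding plane wave limits.

*Structure of the paper.* Sec. II treats conformally separable metrics, Sec. III rotating four-dimensional spacetimes, and Sec. IV the decoupling and the distance measures. Two proofs are completed in the appendices.

*Notation.* The ray $\gamma$ has tangent $\ell$ and runs from the observer $\mathcal O$, at $\lambda=0$, to the emitter $\mathcal E$. We write $[F]=F_{\mathcal E}-F_{\mathcal O}$. A dot is $d/d\lambda$, a prime is the derivative with respect to the Mino time $\tau$ defined below, and a comma is a partial derivative. We set $\mathbb J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

## II. Formulation

The GDE is $\nabla_\ell\nabla_\ell\xi=\mathcal R\xi$, with $\mathcal R^\mu{}_\nu=R^\mu{}_{\alpha\beta\nu}\ell^\alpha\ell^\beta$. The BGO is its propagator,

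$$\begin{pmatrix}\xi\\ \nabla_\ell\xi\end{pmatrix}_{\mathcal E}=\mathcal W\begin{pmatrix}\xi\\ \nabla_\ell\xi\end{pmatrix}_{\mathcal O},\qquad \mathcal W=\begin{pmatrix}W_{XX}&W_{XL}\\ W_{LX}&W_{LL}\end{pmatrix}.\tag{1}$$

Under the substitution

$$\xi^\mu=\delta x^\mu,\qquad \nabla_\ell\xi_\mu=\delta p_\mu-\Gamma^\alpha{}_{\mu\beta}\,p_\alpha\,\delta x^\beta,\tag{2}$$

it becomes the differential of the flow of $H=\frac12g^{\mu\nu}p_\mu p_\nu$. We compute this differential.

### A. Conformally separable metrics

Take coordinates $(x^1,\dots,x^m,\varphi^1,\dots,\varphi^{n-m})$ with momenta $(p_a,P_i)$. Let $h_a$ be a quadratic form in $(p_a,P)$ whose coefficients depend only on $x^a$. Let $\phi_{aj}(x^a)$ be an invertible $m\times m$ matrix with inverse $\phi^{ja}$. We call $g$ *conformally separable* if

$$H=\frac{c_1}{N},\qquad c_j=\sum_a\phi^{ja}h_a,\tag{3}$$

where $N>0$ is an arbitrary function of position. For $N=1$ these are separable metrics of Stäckel type with ignorable coordinates [17]. They include the metrics of [2] and Kerr–NUT–(A)dS in every dimension.

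We first study the flow of $c_1$, with time $\sigma$. It conserves $J=(c,P)$. Put

$$F_a=h_a-\sum_j\phi_{aj}c_j,$$

regarded as a function of $Y_a=(x^a,p_a)$ and $J$. Upper indices $I,L$ on $F_a$ denote derivatives with respect to $J_I,J_L$, and $\nabla$ is the gradient in the $Y_a$ plane.

Differentiating $F_a=0$ gives $dc_1=\sum_a\phi^{1a}\,dF_a|_c$. Each pair therefore evolves in its own Mino time, $d\tau_a=\phi^{1a}d\sigma$:

$$\frac{dY_a}{d\tau_a}=v_a:=\mathbb J\nabla F_a,\qquad \Phi^I=\Phi^I_{\mathcal O}+\sum_a\int_0^{\tau_a}F_a^I\,d\tau_a.\tag{4}$$

Here $\Phi=(s,\varphi)$, and the auxiliary variables $s^j$ vanish at $\mathcal O$. Since $\partial F_a/\partial c_j=-\phi_{aj}$, we have $s^j=-\sigma\delta^j_1$ on every trajectory.

### B. Variations of one degree of freedom

Fix $a$ and suppress it. Let $A$ be the Hessian of $F$ in $Y$, and let $\varrho=F^I\delta J_I$. At fixed $\tau$, the variations of $Y$ and of this pair's contribution to $\Phi$ obey

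$$\delta Y'=\mathbb J(A\,\delta Y+\nabla\varrho),\qquad (\delta\Phi^I)'=\nabla F^I\!\cdot\delta Y+F^{IL}\delta J_L,\qquad \nabla F\cdot\delta Y+\varrho=0,\tag{5}$$

with $\delta\Phi^I(0)=0$. We write the solution as

$$\delta Y=\mathsf u+\alpha v,\qquad \delta\Phi^I=\Xi^I+\alpha F^I.\tag{6}$$

Only $\mathsf u$ and $\Xi$ will be needed. There are two cases.

*The pair moves.* Then $\nabla F\neq0$ along its whole orbit, including turning points. Put $\nu=\nabla F/|\nabla F|^2$. The constraint in (5) gives $\mathsf u=-\varrho\nu$ and $\alpha=\delta Y\cdot\mathbb J\nu$. Differentiating,

$$\alpha'=\nu\cdot(A\,\delta Y+\nabla\varrho)+\delta Y\cdot\mathbb J\nu'.$$

The terms proportional to $\alpha$ add up to $\alpha(\nabla F\cdot\nu)'=0$. Hence $\alpha'=\nu\cdot\nabla\varrho-\kappa\varrho$, where $\kappa=\nu\cdot A\nu+\nu\cdot\mathbb J\nu'$. Inserting this in $(\delta\Phi^I-\alpha F^I)'$ gives

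$$\begin{aligned}\mathsf u&=-\varrho\nu,\\ \Xi^I&=-(\alpha F^I)_{\mathcal O}+\delta J_L\int_0^\tau\left(F^{IL}-F^I\,\nu\!\cdot\!\nabla F^L-F^L\,\nu\!\cdot\!\nabla F^I+\kappa F^IF^L\right)d\tau.\end{aligned}\tag{7}$$

The integrand is smooth. Completing a known solution by a transversal vector is the idea behind the Rofe-Beketov formula and the adapted frames of [18].

*The pair is at rest.* This happens, for example, on spherical and equatorial orbits. Then (5) has constant coefficients. Put

$$E_k=\sum_{j\ge0}\frac{\tau^{j+k}(\mathbb JA)^j}{(j+k)!}.$$

These functions are elementary, because $(\mathbb JA)^2=-\det A$. With $\alpha=0$ we obtain

$$\mathsf u=E_0\,\delta Y_{\mathcal O}+E_1\mathbb J\nabla\varrho,\qquad \Xi^I=\nabla F^I\cdot\left(E_1\delta Y_{\mathcal O}+E_2\mathbb J\nabla\varrho\right)+\tau F^{IL}\delta J_L.\tag{8}$$

### C. The full operator

At fixed $\sigma$ the Mino times also vary. This adds $\delta\tau_a$ to $\alpha_a$ in (6), and the conditions $\delta s^j=0$ determine the result. Let $\Xi=\sum_a\Xi_a$, with components $\Xi^{s_j}$ and $\Xi^{\varphi_i}$. The differential $\hat W(\sigma)$ of the flow of $c_1$ is

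$$\begin{gathered}\alpha_a=\sum_j\phi^{ja}\,\Xi^{s_j},\qquad \delta Y_a=\mathsf u_a+\alpha_av_a,\qquad \delta P=\delta P_{\mathcal O},\\ \delta\varphi^i=\delta\varphi^i_{\mathcal O}+\Xi^{\varphi_i}+\sum_a\alpha_a\frac{\partial F_a}{\partial P_i}.\end{gathered}\tag{9}$$

It remains to restore $N$. Write $Z$ for a point of phase space and $\mathcal X$ for Hamiltonian vector fields. We have $N\mathcal X_H=\mathcal X_{c_1}-H\mathcal X_N$. So with $d\lambda=N\,d\sigma$, every geodesic obeys $dZ/d\sigma=\mathcal X_{c_1}-H\mathcal X_N$, where $H$ is constant.

Linearize around $H=0$. Variation of constants gives the deviation at fixed $\sigma$:

$$\delta_\sigma Z=\hat W(\sigma)\left(\delta Z_{\mathcal O}-\delta H\int_0^\sigma\hat W^{-1}\mathcal X_N\,d\sigma\right).\tag{10}$$

At fixed $\sigma$, the affine parameter changes by $\int dN(\delta_\sigma Z)\,d\sigma$. Undoing this change gives

$$\delta Z_{\mathcal E}=\delta_\sigma Z-\mathcal X_H\big|_{\mathcal E}\int_0^\sigma dN(\delta_\sigma Z)\,d\sigma.\tag{11}$$

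We have proved the following.

**Theorem II.1.** *Along every null geodesic in the coordinate domain of a conformally separable metric, the full $2n\times2n$ operator $\mathcal W$ is given by (2) and (7)–(11). All integrands are smooth. If $N=1$, then $\mathcal W$ is given by (2) and (7)–(9) for geodesics of any causal character.*

The theorem includes perturbations that are not null, although for general $N$ the non-null geodesics need not be integrable.

## III. Rotating spacetimes in four dimensions

We now consider metrics with

$$2NH=\Delta_1p_r^2-\frac{(V_1\cdot P)^2}{\Delta_1}+\Delta_2p_y^2+\frac{(V_2\cdot P)^2}{\Delta_2}.\tag{12}$$

Here $\Delta_1(r)\ne0$ and $\Delta_2(y)>0$. The vectors $V_1(r),V_2(y)\in\mathbb R^2$ are the columns of an invertible matrix $V$. We denote the rows of $V^{-1}$ by $V^1,V^2$, and identify $V_A$ with $V_A^i\,\partial/\partial\varphi^i$.

With $d\lambda=N\,d\tau$, null geodesics satisfy

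$$r'^2=U_1(r):=(V_1\cdot P)^2-K\Delta_1,\qquad y'^2=U_2(y):=K\Delta_2-(V_2\cdot P)^2,\tag{13}$$

where $K\ge0$ is constant. We take $K>0$; the case $K=0$ is covered by Theorem II.1.

### A. Construction of a parallel propagated screen

The vectors

$$e_1=\frac{(V_1\cdot P)\,\partial_r-r'V_1/\Delta_1}{\sqrt{NK}},\qquad e_2=\frac{-(V_2\cdot P)\,\partial_y+y'V_2/\Delta_2}{\sqrt{NK}}\tag{14}$$

are orthonormal and orthogonal to $\ell$.

The components of $P$ and the function $\frac12\left(\Delta_1p_r^2-(V_1\cdot P)^2/\Delta_1\right)$ Poisson commute with each other and with $NH$. Their flows therefore move null geodesics into null geodesics. The last function displaces points by

$$k=r'\partial_r-(V_1\cdot P)V_1/\Delta_1,$$

which is orthogonal to $e_1$ and $e_2$ and has $p(k)=-K$.

For any constant $\eta\in\mathbb R^2$, the displacement $\eta^i\partial_{\varphi^i}+(\eta\cdot P/K)\,k$ is thus orthogonal to $\ell$ and solves the GDE modulo $\ell$. Its components along (14) are

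$$\sqrt{N/K}\;SV^{-1}\eta,\qquad S=\operatorname{diag}(r',y').$$

Let $\mathsf R(\chi)$ be the rotation by $\chi$ that converts these to components in a parallel screen basis. Then

$$X=\sqrt N\;\mathsf R(\chi)\,S\,V^{-1}\tag{15}$$

solves the screen GDE. The generators commute, so the Wronskian $X^T\dot X-\dot X^TX$ vanishes. Equivalently, $X'X^{-1}$ is symmetric.

The off-diagonal entries of $\mathsf R^{-1}X'X^{-1}\mathsf R$ are

$$-\chi'-r'\,V^1\!\cdot V_{2,y}\qquad\text{and}\qquad\chi'-y'\,V^2\!\cdot V_{1,r}.$$

Equating them gives

$$\chi'=\tfrac12\left(y'\,V^2\!\cdot V_{1,r}-r'\,V^1\!\cdot V_{2,y}\right).\tag{16}$$

This was derived where $r'y'\neq0$. By continuity in phase space it holds on every ray with $K>0$.

### B. Projections of the operators onto the screen

For a screen solution $\xi$, put $\eta=X^{-1}\xi$ and $\pi=X^T\dot\xi-\dot X^T\xi$. The vector $\pi$ consists of Wronskians, so it is constant. Also $\dot\eta=X^{-1}X^{-T}\pi$. By (15), $[\eta]=\mathcal H\pi$ with

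$$\mathcal H=\mathrm{f.p.}\!\int_0^\tau G\,d\tau,\qquad G=\frac{V_1V_1^T}{U_1}+\frac{V_2V_2^T}{U_2}.\tag{17}$$

The integrand has a double pole at each turning point $\tau_0$. The symbol f.p. denotes the increment of an antiderivative that has the form $(\text{smooth})/(\tau-\tau_0)$ near every such point. This prescription fixes the increment uniquely. It is the correct one, because the zeros of $r'$ and $y'$ are simple and $\eta=X^{-1}\xi$ has this form.

**Theorem III.1.** *Suppose that neither $r$ nor $y$ is constant on the ray, and that the endpoints are not turning points. In a parallel frame, the screen block of $\mathcal W$ is*

$$\mathcal W_\perp=\begin{pmatrix}X&0\\ \dot X&X^{-T}\end{pmatrix}_{\mathcal E}\begin{pmatrix}1&\mathcal H\\0&1\end{pmatrix}\begin{pmatrix}X^{-1}&0\\-\dot X^T&X^T\end{pmatrix}_{\mathcal O}.\tag{18}$$

*In particular, $W_{XL}=X_{\mathcal E}\mathcal HX_{\mathcal O}^T$ and $W_{XX}=X_{\mathcal E}X_{\mathcal O}^{-1}-X_{\mathcal E}\mathcal H\dot X_{\mathcal O}^T$ on the screen.*

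The excluded cases follow by continuity, or from Theorem II.1.

The metric $-A\,dt^2+B\,dr^2+C\,d\Omega^2$ of [2] corresponds to

$$N=C,\quad \Delta_1=C/B,\quad \Delta_2=1-y^2,\quad V=\operatorname{diag}(C/\sqrt{AB},1).$$

Then $\chi'=0$, $X_{11}=\sqrt{ABC}\,\dot r$ and $\mathcal H_{11}=I_{ABC}$, in the notation of [2]. We recover their in-plane Jacobi map, together with the meaning of its integral at a turning point.

### C. Plebański–Demiański spacetimes

This family [19] has $V_1=(r^2,1)$, $V_2=(y^2,-1)$ and $N=\Sigma/(1-\mathsf a ry)^2$, where $\Sigma=r^2+y^2$. The metric functions are

$$\begin{aligned}\Delta_1&=\mathsf k+e^2-2Mr+\epsilon r^2-2\mathsf{an}r^3-(\mathsf a^2\mathsf k+\Lambda/3)r^4,\\ \Delta_2&=\mathsf k+2\mathsf ny-\epsilon y^2+2\mathsf aMy^3-\left(\mathsf a^2(\mathsf k+e^2)+\Lambda/3\right)y^4.\end{aligned}\tag{19}$$

Here $\mathsf a$ is the acceleration, $\mathsf n$ the NUT parameter and $e$ the charge. The metric is Einstein when $e=0$. Equation (16) integrates to $\chi=\arg(r+iy)$, in agreement with [8, 9].

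Put $x=iy$, $U=U_1$ and $\tilde U(x)=-U_2(-ix)$, so that $x'^2=\tilde U$. Denote the coefficients of these quartics by $u_k$ and $\tilde u_k$. To a symmetric matrix $Q$ we associate the even polynomial $f(x)=Q_{11}x^4+2Q_{12}x^2+Q_{22}$, with coefficients $f_k$. Then

$$\mathcal H[f]:=\operatorname{tr}(Q\mathcal H)=\mathrm{f.p.}\!\int_0^\tau\left(\frac{f(r)}{U(r)}-\frac{f(x)}{\tilde U(x)}\right)d\tau.\tag{20}$$

Assume that each quartic has four distinct roots. We use Hermite reduction. Let $r_j$ be the roots of $U$ and put $\omega=u_4r^2+\frac12u_3r$. Expanding $U$ about $r_j$ gives

$$\left(\frac{r'}{r-r_j}\right)'=\omega(r)-\omega(r_j)-\frac{U_{,r}(r_j)}{2(r-r_j)}.$$

Inserting this in the partial fraction expansion of $f/U$, we find

$$\frac fU=\mathsf A+\mathsf B\,\omega+\left(\frac q{r'}\right)',\tag{21}$$

where

$$\mathsf B=\sum_j\mathsf w_j,\quad \mathsf A=\frac{f_4}{u_4}-\sum_j\mathsf w_j\,\omega(r_j),\quad q=-\sum_j\frac{\mathsf w_jU}{r-r_j},\quad \mathsf w_j=\frac{2f(r_j)}{U_{,r}(r_j)^2}.$$

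Tildes denote the same objects for $\tilde U$. With $\mathcal I=\int_0^\tau\omega\,d\tau$ and $\tilde{\mathcal I}=\int_0^\tau\tilde\omega\,d\tau$,

$$\mathcal H[f]=(\mathsf A-\tilde{\mathsf A})\,\tau+\mathsf B\,\mathcal I-\tilde{\mathsf B}\,\tilde{\mathcal I}+[\beta],\qquad \beta=\frac q{r'}-\frac{\tilde q}{x'}.\tag{22}$$

Only three convergent elliptic integrals remain: $\tau$, $\mathcal I$ and $\tilde{\mathcal I}$.

The two conditions $\mathsf B=\tilde{\mathsf B}=0$ are linear in the three coefficients of $f$. They are real, since the roots of $\tilde U$ are symmetric under $x\mapsto-\bar x$. So they have a real solution $f\neq0$. For this solution $\deg q\le2$, and (21) reads

$$f=\mathsf A\,U+\left(q_{,r}U-\tfrac12qU_{,r}\right).\tag{23}$$

The bracket is an infinitesimal Möbius transformation of the quartic $U$. It therefore preserves the classical invariants $g_2$ and $g_3$, which are homogeneous of degrees two and three. Their derivatives in the direction $f$ are thus

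$$dg_2(f)=2\mathsf A\,g_2,\qquad dg_3(f)=3\mathsf A\,g_3,\qquad\text{where}\quad g_2=u_0u_4-\tfrac14u_1u_3+\tfrac1{12}u_2^2.\tag{24}$$

The same relations hold for $\tilde U$.

Now let $e=0$. By (13) and (19), the even coefficients of $U$ and $\tilde U$ agree, and

$$u_1u_3=\tilde u_1\tilde u_3=4K^2\mathsf{an}M.$$

Hence the two quartics have the same $g_2$. They also have the same $dg_2(f)=u_4f_0+u_0f_4+\frac16u_2f_2$. If $g_2\neq0$, (24) forces $\mathsf A=\tilde{\mathsf A}$, and all three integrals drop out of (22).

This cancellation produces a symmetry. We have $\operatorname{tr}(QG)=\beta'$. Put $T=\mathbb JQ$. The identity $\mathbb JB+B^T\mathbb J=(\operatorname{tr}B)\,\mathbb J$, valid for all $2\times2$ matrices $B$, gives $TG-GT^T=\beta'\mathbb J$. Therefore

$$(\eta,\pi)\longmapsto\left(T\eta-\beta\,\mathbb J\pi,\;T^T\pi\right)\tag{25}$$

preserves the equations $\eta'=G\pi$, $\pi'=0$. Since $T$ is traceless, the square of this map is $-\det Q$.

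**Theorem III.2.** *Consider a ray with $K>0$ in a Plebański–Demiański spacetime, such that $U$ and $\tilde U$ each have four distinct roots.*

*(a) The operator $\mathcal W_\perp$ is given by (18) and (22).*

*(b) If the metric is Einstein and $g_2\ne0$, there is a real symmetric $Q\neq0$ with $\operatorname{tr}(Q\mathcal H)=[\beta]$. Apart from endpoint data, $\mathcal W_\perp$ then depends on at most two linear combinations of $\tau,\mathcal I,\tilde{\mathcal I}$. The map (25) is a symmetry of the screen GDE, with square $-\det Q$.*

## IV. Optical distance measures and distance slip in Kerr spacetime

For $\mathsf a=e=0$, the Kerr–NUT–(A)dS family, the symmetry can be written explicitly and needs no assumption on the roots. Now

$$U_1=u_4r^4+u_2r^2+2KMr+u_0,\qquad U_2=-u_4y^4+u_2y^2+2K\mathsf ny-u_0.$$

In Kerr we have $y=a\cos\theta$ and

$$u_4=E^2,\qquad u_2=a^2E^2-L^2-\mathcal Q,\qquad u_0=-a^2\mathcal Q,\qquad K=\mathcal Q+(L-aE)^2,$$

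where $E$, $L$ and $\mathcal Q$ are the energy, the angular momentum and the Carter constant.

### A. Geodesic deviation as a planar problem

Represent screen vectors in the parallel frame by complex numbers $z$. Put

$$\zeta=r+iy,\qquad w=\tfrac12\zeta^2,\qquad \mathsf m=K(M-i\mathsf n).$$

The columns of (15) become

$$z_0=\dot w,\qquad z_1=\zeta\,(y^2\dot r-ir^2\dot y).\tag{26}$$

From $\dot w=\zeta'/\bar\zeta$ we get $\Sigma\bar\zeta^2\ddot w=\bar\zeta\zeta''-|\zeta'|^2$. Substitute

$$\zeta''=2u_4(r^3-iy^3)+u_2\zeta+\bar{\mathsf m},\qquad |\zeta'|^2=U_1+U_2.$$

The result is

$$\ddot w=u_4-\frac{\mathsf m}{\bar\zeta^3}.\tag{27}$$

In an Einstein space the screen tidal matrix is trace-free, so it acts as $z\mapsto\psi\bar z$ for some $\psi$. Differentiating (27) and using the solution $z_0$ identifies $\psi$:

$$\ddot z=\psi\,\bar z,\qquad \psi=\frac{3\mathsf m}{\bar\zeta^5}.\tag{28}$$

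This agrees with [10–12]. It also shows that the screen GDE is exactly the variational equation of the planar Newtonian motion (27).

### B. The hidden reflection

For $a=\mathsf n=0$ the function $\psi$ is real, and $z\mapsto\bar z$ is the reflection that makes the operators of [2] diagonal. With rotation the phase of $\psi$ varies, and in general no parallel frame diagonalizes (28). The replacement for the reflection is

$$\mathcal Tz=ib\,\dot z-\tfrac i2\dot b\,z+c\,\bar z,\tag{29}$$

where

$$b=2\operatorname{Im}(\bar w\dot w)=ry'-yr',\qquad c=\tfrac14\dot w^2-\tfrac12u_4w-\frac{\mathsf m\,w}{\bar\zeta^3}.$$

The coefficients depend only on the point of the ray and its tangent. In Appendix A we verify

$$\dot c=-ib\psi,\qquad \dddot b=4\operatorname{Im}(c\bar\psi),\qquad \tfrac12b\ddot b-\tfrac14\dot b^2+|c|^2=\tfrac34g_2.\tag{30}$$

**Theorem IV.1.** *Along every null geodesic with $K>0$ in a Kerr–NUT–(A)dS spacetime, $\mathcal T$ maps solutions of (28) to solutions. It is symmetric with respect to the Wronskian, and*

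$$\mathcal T^2=\tfrac34g_2=\tfrac1{16}\left(u_2^2+12u_0u_4\right).$$

*If $g_2>0$, the eigenspaces of $\mathcal T$ split the data $(z,\dot z)$ at each point into two symplectically orthogonal planes. In bases adapted to them, $\mathcal W_\perp=\operatorname{diag}(W_+,W_-)$ with $2\times2$ blocks. If $g_2<0$, the same holds over $\mathbb C$, with complex conjugate blocks.*

*Proof.* Let $z$ solve (28). The first identity in (30) gives

$$(\mathcal Tz)^{\cdot}=\tfrac i2\dot b\,\dot z-\tfrac i2\ddot b\,z+c\,\dot{\bar z}.\tag{31}$$

Differentiating again and using the second identity,

$$(\mathcal Tz)^{\cdot\cdot}-\psi\,\overline{\mathcal Tz}=\left(c\bar\psi-\bar c\psi-\tfrac i2\dddot b\right)z=0.$$

Substituting (29) and (31) into (29), the terms in $\dot z$, $\bar z$ and $\dot{\bar z}$ cancel. What remains is $\mathcal T^2z=\left(\frac12b\ddot b-\frac14\dot b^2+|c|^2\right)z$, and the third identity gives the stated value.

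Let $\Omega(z,\tilde z)=\operatorname{Re}(\bar z\dot{\tilde z}-\dot{\bar z}\tilde z)$ be the Wronskian. Equations (29) and (31) give $\Omega(z,\mathcal Tz)=0$. By polarization, $\Omega(\mathcal Tz,\tilde z)=\Omega(z,\mathcal T\tilde z)$.

As a real linear map of $(z,\dot z)$, $\mathcal T$ is traceless. So for $g_2\neq0$ its two eigenspaces are two-dimensional and $\Omega$-orthogonal. They are preserved by the evolution, because $\mathcal T_{\mathcal E}\mathcal W_\perp=\mathcal W_\perp\mathcal T_{\mathcal O}$. ∎

The theorem includes turning points and spherical photon orbits, and it extends across horizons and the axis by analyticity. For $K=0$ the screen tidal matrix vanishes. In the Schwarzschild limit $b=0$ and $c=-K/4$, so $\mathcal T$ reduces to a multiple of the reflection.

The splitting is real on every ray scattered by a Kerr black hole. For $\mathcal Q<0$ this is immediate from the formula for $g_2$. For $\mathcal Q\ge0$, the quartic $U_1$ has a root at the turning point and another between that point and the horizon. The remaining two roots have non-positive product and negative sum. All four are therefore real, and no three coincide. Then

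$$24g_2=u_4^2\sum(r_1-r_2)^2(r_3-r_4)^2>0,$$

where the sum runs over the three pairings of the roots.

### C. Distance measures

Normalize $\lambda$ so that the observer measures unit frequency. In terms of the screen blocks, the definitions of [1, 2] are

$$D_{ang}=|\det W_{XL}|^{1/2},\qquad \mu=1-\det W_{XX},\qquad D_{par}=D_{ang}\,|1-\mu|^{-1/2}.$$

We assume the hypotheses of Theorem III.1, and $u_4g_2\neq0$. The polynomial of Theorem III.2 is now

$$f=xU_{,x}-U=3u_4x^4+u_2x^2-u_0,$$

and it is the same for $U$ and $\tilde U$. Since $f(r)/U=1-2(r/r')'$, and likewise for $x$, we obtain the identity

$$3u_4\mathcal H_{11}+u_2\mathcal H_{12}-u_0\mathcal H_{22}=-2\left[\frac r{r'}-\frac y{y'}\right].\tag{32}$$

Factor $f=3u_4(x^2-s_+)(x^2-s_-)$, where $s_\pm=(-u_2\pm\sqrt{12g_2})/(6u_4)$, and define

$$\Theta_\pm=\mathcal H\big[(x^2-s_\pm)^2\big].$$

These two numbers are given by (22) when the roots are distinct. Together with (32) they determine $\mathcal H$. Using $\det X=-r'y'$, we find

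$$D_{ang}^2=\left|\frac{(r'y')_{\mathcal E}(r'y')_{\mathcal O}}{12g_2}\left(9u_4^2\,\Theta_+\Theta_--4\left[\frac r{r'}-\frac y{y'}\right]^2\right)\right|,\tag{33}$$

$$\mu=1-\frac{(r'y')_{\mathcal E}}{(r'y')_{\mathcal O}}\det(1-\mathcal H\Gamma_{\mathcal O}),\qquad D_{par}^2=(r'y')_{\mathcal O}^2\left|\frac{\det\mathcal H}{\det(1-\mathcal H\Gamma_{\mathcal O})}\right|.\tag{34}$$

Here $\Gamma=X^T\dot X$, whose entries are $\operatorname{Re}(\bar z_j\dot z_k)$ with $z_0,z_1$ from (26).

If the ray escapes to infinity with $y'\neq0$ there, then $\mathcal H$ converges. Whenever the limiting denominator is nonzero, (34) gives the finite value at which $D_{par}$ saturates. This is the Kerr counterpart of the effect found in [2].

As a check, take Schwarzschild with $E=1$. The in-plane equation $\ddot z=3MKz/r^5$ has the solutions

$$r\dot r\qquad\text{and}\qquad r\dot r\,(\lambda-9M^2\tau)-(r-3M)(r+6M).$$

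Their Wronskian is $K-27M^2$, and $\sqrt K\,\tau$ is the angle swept by the ray. For non-critical rays the Schwarzschild screen operators are thus elementary in the radius, the angle and the affine parameter.

### D. Optimality and the effect of charge

Integrability alone leads one to expect a triangular form such as (18) [5, 20]. It does not imply (32) or the decoupling, as the Kerr–Newman metric shows. Let $\mathbb K=\mathbb C(r,y,r',y')$ be the field of rational functions of the local data along the ray.

**Theorem IV.2.** *Consider a Kerr–Newman metric with $Ma\neq0$ and a ray with $K>0$. Suppose that $U$ and $\tilde U$ each have four distinct roots and define non-isogenous elliptic curves.*

*Modulo $\mathbb K$, the entries of $\mathcal H$, as functions of the emission point, span a space of dimension exactly two if $e=0$ and exactly three if $e\ne0$.*

*If $e\neq0$, every symmetry of the screen GDE with coefficients in $\mathbb K$ has a single eigenvalue. In particular, no projector with such coefficients decouples it.*

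The proof is in Appendix B.

For a black hole the hypotheses hold on almost every ray. An isogeny forces one of countably many modular equations between the two $j$-invariants, and each of these equations is monic in either variable. None holds identically: as $\mathcal Q\to0$ at large $L/E$, the invariant $j(\tilde U)$ diverges while $j(U)$ stays bounded.

Appendix B also shows that in Kerr, for $g_2\neq0$, the matrix $Q$ of Theorem III.2 is unique up to scale. There $\det Q=-3g_2$ in the normalization of (32). In the whole Einstein Plebański–Demiański family, $Q$ can therefore be chosen as a rational function of the metric parameters and ray constants, with $\det Q\not\equiv0$. Hence (25) also decouples the screen GDE of accelerating black holes, over $\mathbb R$ or $\mathbb C$, outside a proper algebraic set of these quantities.

## V. Conclusion

We have extended the exact BGOs of [2] from static spherical metrics to all conformally separable ones, with quadratures that are regular on every null geodesic. In four dimensions the screen block reduces to endpoint data and one symmetric matrix $\mathcal H$.

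For Einstein metrics of the Plebański–Demiański family, the radial and polar quartics share the invariant $g_2$. This makes one entry of $\mathcal H$ algebraic and yields a symmetry that replaces the reflection in the orbital plane. In Kerr the symmetry is the operator (29), and the distance measures are given by (33) and (34). Along almost every ray, charge removes both the identity and the decoupling.

We have not determined whether timelike geodesics admit a similar splitting, or whether the symmetry has a counterpart in higher dimensions.

## Appendix

### A. Verification of (30)

We use (27) together with

$$\dot\zeta=\dot w/\zeta,\qquad \psi\bar w=\tfrac32\,\mathsf m/\bar\zeta^3,\qquad (\mathsf m/\bar\zeta^3)^{\cdot}=-\psi\dot{\bar w}.$$

The first identity follows from

$$\dot c=-\frac{3\mathsf m\dot w}{2\bar\zeta^3}+\psi w\dot{\bar w}=\psi\,(w\dot{\bar w}-\bar w\dot w)=-ib\psi.$$

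For the second, successive differentiation of $b$ gives

$$\dot b=\operatorname{Im}\Big(2u_4\bar w-\frac{\mathsf m}{\bar\zeta}\Big),\qquad \ddot b=\operatorname{Im}\Big(\big(2u_4+\frac{\mathsf m}{\bar\zeta^3}\big)\dot{\bar w}\Big),\qquad \dddot b=\operatorname{Im}\Big(\bar\psi\dot w^2-\frac{3u_4\bar{\mathsf m}}{\zeta^3}\Big).$$

On the other hand,

$$4c\bar\psi=\bar\psi\dot w^2-\frac{3u_4\bar{\mathsf m}}{\zeta^3}-\frac{6|\mathsf m|^2}{|\zeta|^6},$$

whose imaginary part is $\dddot b$.

These two identities show that $\frac12b\ddot b-\frac14\dot b^2+|c|^2$ is constant along solutions of (27). We evaluate it at a point with $y=0$, where $y'^2=-u_0$. Put $u_1=2KM$ and $v_1=2K\mathsf n$. At such a point

$$b=ry',\qquad \dot b=\frac{v_1}{2r},\qquad \ddot b=-\Big(2u_4+\frac{u_1}{2r^3}\Big)\frac{y'}r-\frac{v_1r'}{2r^4},$$

$$4r^2c=u_2r^2+2u_0+i(2r'y'+v_1r).$$

Using $r'^2=U_1$, we get

$$\begin{aligned}8r^4b\ddot b&=16u_0u_4r^4+4u_0u_1r-4v_1rr'y',\\ -4r^4\dot b^2&=-v_1^2r^2,\\ 16r^4|c|^2&=(u_2^2-4u_0u_4)r^4-4u_0u_1r+4v_1rr'y'+v_1^2r^2.\end{aligned}$$

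The sum is $(u_2^2+12u_0u_4)r^4$. This proves the third identity on the open set of trajectories of (27) that cross $y=0$.

Finally, eliminate $u_0$ and $u_2$ by means of $r'^2=U_1$ and $y'^2=U_2$. Both sides of the identity become rational functions of $r,y,r',y',u_4,u_1,v_1$. They agree on an open set, so they agree everywhere.

### B. Proof of Theorem IV.2

*Step 1: $\tau$, $\mathcal I$ and $\tilde{\mathcal I}$ are linearly independent modulo $\mathbb K$.*

The motion $(r,r',y,y')$ is a translation flow on the product of the two elliptic curves, and it is nonconstant on each factor. The curves are not isogenous, so every orbit is Zariski dense. Hence $\mathbb K$ is the function field of the product, and the flow has no invariant algebraic curve. Differentiation therefore raises the order of every pole by exactly one.

Suppose that $F\in\mathbb K$ satisfies $F'=k_0+k_1r^2+k_2y^2$ with constants $k_i$. Then $F$ has at most simple poles along $r=\infty$ and $y=\infty$, and no other poles. By Riemann–Roch on each factor, $F$ is a linear combination of $1,r,y,ry$. So $F'$ is odd under $(r',y')\mapsto(-r',-y')$, while the right-hand side is even. All $k_i$ must vanish. Since $\omega=u_4r^2$ and $\tilde\omega=-u_4y^2$, the claim follows.

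*Step 2: the dimension count.*

By (22) and Step 1, $\mathcal H[f]\in\mathbb K$ if and only if $\mathsf B=\tilde{\mathsf B}=0$ and $\mathsf A=\tilde{\mathsf A}$. We solve these conditions. Here

$$\tilde U=u_4x^4+u_2x^2+\tilde u_0,\qquad U=\tilde U+u_1x+\delta,\qquad u_1=2KM\neq0,\qquad \delta=-Ke^2.$$

Apply (23) to $\tilde U$. The even part of $\tilde q$ contributes only odd powers of $x$, which are absent from $f$. Thus

$$f=\mathsf A\,\tilde U+t\,(\tilde u_0-u_4x^4)$$

for some constant $t$. In particular $f_2=\mathsf Au_2$ and $f_4=(\mathsf A-t)u_4$.

For quartics with $u_3=0$,

$$g_3=\tfrac16u_0u_2u_4-\tfrac1{216}u_2^3-\tfrac1{16}u_4u_1^2.$$

Subtract the relations (24) for $\tilde U$ from those for $U$. This gives

$$\delta\,(f_4-2\mathsf Au_4)=0,\qquad \tfrac16\delta\,u_2\,(f_4-2\mathsf Au_4)=\tfrac1{16}u_1^2\,(f_4-3\mathsf Au_4).$$

Hence $f_4=3\mathsf Au_4$, so $t=-2\mathsf A$, and then $\delta\,\mathsf A=0$.

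If $e\neq0$, we conclude that $f=0$, and the dimension is three. If $e=0$, then $f=\mathsf A(3u_4x^4+u_2x^2-u_0)$. This polynomial does satisfy the conditions, by (32), and the dimension is two.

*Step 3: no decoupling for $e\neq0$.*

The variables $(\eta,\pi)$ are related to the screen data by an invertible matrix over $\mathbb K$. In these variables, any linear symmetry has the form

$$\begin{pmatrix}1&\mathcal H\\0&1\end{pmatrix}\begin{pmatrix}T_1&T_2\\T_3&T_4\end{pmatrix}\begin{pmatrix}1&-\mathcal H\\0&1\end{pmatrix}$$

with constant blocks $T_i$. Suppose that its entries lie in $\mathbb K$.

The upper left block is $T_1+\mathcal HT_3$, so Step 2 gives $T_3=0$. The upper right block is then $T_2+\mathcal HT_4-T_1\mathcal H$. By Step 2 again, $hT_4=T_1h$ for every symmetric matrix $h$. Taking $h=1$ gives $T_1=T_4$. This matrix commutes with all symmetric matrices, so it is scalar. The symmetry is therefore a scalar plus a nilpotent map. ∎
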